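\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\pot}{\mathrm{pot}}
\numberwithin{equation}{section}

\begin{document}
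\title{Poles and monodromy of abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong form of the motivic monodromy conjecture for complex degenerations of abelian schemes over a hyperbolic curve, or over a tower of hyperbolic curves of any length. The order of each pole of the motivic zeta function is at most its multiplicity as a root of a Bernstein polynomial, and hence at most the size of a Jordan block of monodromy. When the base is a point, this is a theorem of Halle and Nicaise. We also construct a smooth proper Calabi--Yau algebraic space of dimension three that does not have the monodromy property.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a henselian discretely valued field with algebraically closed residue field, and let $A$ be a tamely ramified abelian variety of dimension $g$ over $K$. Halle and Nicaise proved that the motivic zeta function of $A$ has a single pole, at the base change conductor $c(A)$, of order $1+t_{\pot}(A)$, where $t_{\pot}(A)$ is the potential toric rank \cite{HaNi}. The main theorem of \cite{jumps} identifies this order with the maximal size of a Jordan block of monodromy with eigenvalue $\exp(2\pi i c(A))$ on the degree $g$ cohomology of $A$. It is a global analogue of the strong monodromy conjecture of Igusa, Denef and Loeser, with Jordan blocks in place of the Bernstein polynomial.

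The zeta function has since been studied for other algebraic groups \cite{book,OV} and for Calabi--Yau varieties over $\C((t))$ \cite{CY}. Such a variety has the {\em monodromy property} if every pole $s$ yields a monodromy eigenvalue $\exp(2\pi i s)$. By \cite{CY}, the largest pole always does, and there is no other pole if the variety has an equivariant Kulikov model. For the smaller poles the question is open in general, and no example where the property fails was known in \cite{CY}.

This paper has two aims. The first is to extend the theorem of \cite{jumps} to abelian schemes $A\to S$ whose base degenerates as well. We work with families over a complex curve, as in the last section of \cite{jumps}; we do not treat positive residue characteristic. Let $n=\dim A$, and let $\omega$ be a volume form on $A$ that has no poles on a smooth compactification. The zeta function $Z_{A,\omega}(T)$ can now have several poles. We attach a Bernstein polynomial $b_\omega(s)$ to $\omega$ by means of the Gauss--Manin connection, and we prove the following in Theorem \ref{thm-main}. {\em If $S$ is a tower of hyperbolic curves, then every pole $s$ of order $m$ is a root of $b_\omega$ of multiplicity at least $m$, and the monodromy on $H^n_c(A_t,\C)$ has a Jordan block of size at least $m$ with eigenvalue $\exp(2\pi i s)$. For the largest pole, the order equals the multiplicity.} The theorem holds for a wider class of bases (Definition \ref{def-adm}), and there is no restriction on the dimensions or on the degeneration. Since every variety contains a dense open tower of hyperbolic curves, it applies to every fibration in abelian varieties after shrinking the base.

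One would like to replace the cohomology of $A$ by that of a smooth compactification with trivial canonical sheaf, when there is one. Our second aim is to show that this fails for algebraic spaces. In Theorem \ref{thm-counter} we construct a smooth proper Calabi--Yau algebraic space of dimension three, elliptically fibered over $\mathbb{P}^2$, such that {\em the monodromy acts trivially on all its cohomology, while the zeta function has a pole at $-13/5$}. The example is not a scheme, and we do not decide the question for schemes.

In Section \ref{sec-poles} we bound the orders of the poles in terms of a toroidal model of the base. We use uniformization and Edixhoven's fixed point construction \cite{edix}, following the approach of \cite{HaNi,book}; the use of toroidal models to discard candidate poles comes from \cite{Veys,BN}. In Section \ref{sec-roots} we produce the roots. The idea of deducing roots from the non-vanishing of a residue form in twisted cohomology is due to Loeser \cite{Loeser}, and our Lemma \ref{lemm-van} adapts the argument of Esnault and Viehweg \cite{EV} for a theorem of Deligne and Mostow. For a function on a smooth variety, Budur, Shi and Zuo recently obtained Bernstein roots from the log canonical model \cite{BSZ}; see also \cite{DY} for hyperplane arrangements and \cite{Est} for poles of high order. Here we need global cohomology, degenerating coefficients and multiplicities. Section \ref{sec-counter} contains the counterexample, and only uses Section \ref{subsec-zeta}.

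\section{Preliminaries and notation}
From now on, $R$ is the henselization of $\C[t]$ at the origin and $K$ is its quotient field. A $K$-variety $U$ comes from a family over a complex curve, and we write $U_t$ for a nearby fiber. We put $K(d)=\C((t^{1/d}))$ and $U(d)=U\times_K K(d)$. Special fibers are denoted by a subscript $0$.

\subsection{The motivic zeta function}\label{subsec-zeta}
Let $\Mh$ be the dimensional completion of the localized Grothendieck ring of complex varieties, and $\LL$ the class of the affine line. The Poincar\'e polynomial defines a ring morphism $\Mh\to\Z((u^{-1}))$ that maps $\LL$ to $u^2$. If a finite group $C\subset \GL_h$ acts on a quasi-projective variety $F$, we denote by $\{F/C\}=[(F\times \GL_h)/C]/[\GL_h]$ the class of the quotient stack \cite{Ek}.

Let $U$ be a smooth $K$-variety of dimension $n$. An {\em integrable volume form} on $U$ is a nowhere vanishing $n$-form $\omega$ that extends to a regular form on a smooth compactification $X$. We put
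$$Z_{U,\omega}(T)=\sum_{d>0}\Big(\int_{X(d)}|\omega|\Big)T^d\quad\in\Mh[[T]].$$
Here we use the motivic integral of \cite{LS,CL}, normalized as in \cite{CY}: a smooth formal scheme $\mathfrak{Y}$ on which $t^{-j/d}\omega$ generates $\Omega^n$ contributes $[\mathfrak{Y}_0]\LL^{-j}$. Subvarieties of smaller dimension have measure zero, so the series is a birational invariant of $(X,\omega)$. For algebraic spaces, see \cite[\S7]{CY}.

We say that a series $Z(T)$ has a pole of order at most $m$ at $s\in\Q$ if it becomes a polynomial after multiplication by finitely many factors $1-\LL^aT^b$ with $b>0$, at most $m$ of which have slope $a/b=s$. The least such $m$ is the order, and $s$ is a pole if the order is positive.

\subsection{The Bernstein polynomial}
The form $\omega$ has a class $[\omega]$ in the compactly supported de Rham cohomology $H=H^n_{\mathrm{dR},c}(U/K)$. Let $\theta$ be the action of $t\partial_t$ through the Gauss--Manin connection. By regularity, $H_\omega=R[\theta][\omega]$ is a finitely generated $R$-module.

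\begin{definition}
The Bernstein polynomial $b_\omega(s)$ is the minimal polynomial of $-\theta$ on $H_\omega/tH_\omega$. Equivalently, it is the monic polynomial of least degree such that $b_\omega(-\theta)[\omega]\in tH_\omega$.
\end{definition}

\begin{lemma}\label{lemm-b}
(1) If $s$ is a root of $b_\omega$ of multiplicity $m$, then the monodromy on $H^n_c(U_t,\C)$ has a Jordan block of size at least $m$ with eigenvalue $\exp(2\pi i s)$.

(2) A base change of degree $e$ multiplies the roots of $b_\omega$ by $e$ and preserves their multiplicities. Pulling back $\omega$ by a surjective finite \'etale morphism does not change $b_\omega$.
\end{lemma}
\begin{proof}
(1) Let $H^{(w)}$ be the generalized $w$-eigenspace of $\theta$ on $H\otimes_K\C((t))$. The operator $\exp(-2\pi i\theta)$ on $H^{(w)}$ is conjugate to the monodromy on its generalized $\exp(-2\pi i w)$-eigenspace. The intersection of $H^{(w)}$ with the completion of $H_\omega$ surjects onto the generalized $w$-eigenspace of $H_\omega/tH_\omega$. Take $w=-s$.

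(2) Base change replaces $\theta$ by $e\theta$ and extends the scalars of $H_\omega$. Pullback by a surjective finite \'etale morphism is injective and horizontal.
\end{proof}

\subsection{Toroidal models}
\begin{definition}\label{def-adm}
A stable toroidal model of a smooth $K$-variety $S$ is a normal, flat and projective $R$-scheme $\cS$ with a dense open immersion $S\to\cS$ that is toroidal for the \'etale topology, such that $K_{\cS}+\Delta$ is ample, where $\Delta=\cS\setminus S$. We call $S$ admissible if it is geometrically connected and some connected finite \'etale cover of $S$ has a stable toroidal model.
\end{definition}

The cover may extend the field of constants. A stable toroidal model is the Proj of the log canonical ring, which depends only on $S$, so all $K$-automorphisms of $S$ extend to it. Its normalization in a finite \'etale cover of $S$ is again a stable toroidal model, since locally such a cover only changes the lattice.

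A {\em tower of hyperbolic curves} is a variety $S$ with morphisms $S=S_r\to\cdots\to S_0=\mathrm{Spec}\,K$, each of which is the complement of a finite \'etale divisor in a smooth proper family of geometrically connected curves, and has fibers of negative Euler characteristic. We allow $r=0$.

\begin{prop}\label{prop-tower}
Every tower of hyperbolic curves is admissible.
\end{prop}
\begin{proof}
This is essentially in \cite{Moc}. By induction, a finite \'etale cover of $S_{r-1}$ has a stable toroidal model $\cS$. Enlarging the cover, we may assume that the punctures of the last family are sections $p_i$ and that its Jacobian has constant $3$-torsion. By \cite[Theorem A]{Moc}, the classifying map extends to a morphism from $\cS$ to the coarse moduli space of stable pointed curves. The normalization of the moduli stack in its level $3$ cover is a scheme, finite over the coarse space (cf.\ \cite[2.24]{dJ}), and the morphism lifts to it because $\cS$ is normal. Thus the family extends to a stable pointed curve $\mathcal{C}\to\cS$.

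Its nodes have equations $xy=\mbox{monomial}$, so $\mathcal{C}$ is toroidal. Its log canonical divisor is the sum of $K_{\mathcal{C}/\cS}+\sum p_i$, which is nef and relatively ample, and the pullback of an ample divisor. Hence it is ample.
\end{proof}

\subsection{Weights and toric ranks}\label{subsec-setup}
Until the end of Section \ref{sec-roots}, $S$ is an admissible variety of dimension $r$, $A\to S$ is an abelian scheme of relative dimension $g\geq 0$, and $\omega$ is an integrable volume form on $A$. We put $n=r+g$.

Choose a connected Galois cover $S'\to S$ with a stable toroidal model $\cS$, such that the pullback $f:A'\to S'$ of $A$ has constant $3$-torsion. The local monodromies of $R^1f_*\Z$ along $\Delta$ are quasi-unipotent and trivial modulo $3$, hence unipotent. After adjoining a root of $t$, we may also assume that a uniformizer of the field of constants of $S'$ has reduced divisor on $\cS$. Put $\VV=R^gf_*\Q$, and let $\cV$ be its canonical extension to $\cS$, a vector bundle with a logarithmic connection whose residues are nilpotent.

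\begin{lemma}\label{lemm-ample}
The line bundle $f_*\Omega^g_{A'/S'}$ extends to a nef line subbundle $\lambda$ of $\cV$. The divisor $M$ of $\omega\wedge dt/t$, viewed as a rational section of $\mathcal{O}(K_{\cS}+\Delta)\otimes\lambda$, is an ample Cartier divisor supported on $\Delta$. Its coefficients along the horizontal components of $\Delta$ are positive.
\end{lemma}
\begin{proof}
On a toroidal resolution $\widetilde{\cS}$, the abelian scheme extends to a semi-abelian scheme \cite[V.6.7]{FC}. Its Hodge line bundle is a nef subbundle of the pullback of $\cV$ \cite[V.2, VI.4]{FC}. A nef line subbundle of a trivial bundle on a proper curve is constant. So the corresponding map from $\widetilde{\cS}$ to the projective bundle of $\cV$ is constant on the fibers over $\cS$, and it descends because $\cS$ is normal. This gives $\lambda$, and $M$ is ample. Near a general point of a horizontal component, the Hodge norm of a generator of $\lambda$ is bounded below. As $\omega$ is square integrable on $A'_t$, the coefficient of $M$ along that component is positive.
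\end{proof}

Each stratum $E_\sigma$ of $\cS$ has a cone $\sigma$, whose dimension is the codimension of $E_\sigma$. The Cartier divisors $M$ and $\mathrm{div}(t)$ define integral linear forms $\nu$ and $N$ on $\sigma$. On a horizontal ray, $N=0<\nu$. We denote by $\tau(\sigma)$ the toric rank of the reduction of $A'$ along an arc through $E_\sigma$. It is the rank of the logarithm of the monodromy on $R^1f_*\Q$ attached to any interior lattice point of $\sigma$, and it cannot decrease when we pass from a face to a larger cone. For $w\in\Q$, we put
\begin{equation}\label{eq-m}
m(w)=\max\{\dim\sigma+\tau(\sigma)\mid \sigma\neq 0,\ \nu=wN\mbox{ on }\sigma\},
\end{equation}
with $\max\emptyset=0$. We denote by $w_0$ the minimum of $\nu/N$ on the vertical rays.

\section{N\'eron models and poles}\label{sec-poles}
\subsection{Galois action and components}
We fix $d,e>0$ and put $\pi=t^{1/de}$. Let $\mu=\mu_e(\C)$ be the Galois group of $K(de)/K(d)$, with generator $\zeta=\exp(2\pi i/e)$ (in this last formula only, $\pi$ is the real number).

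\begin{lemma}\label{lemm-vol}
Let $U'\to U$ be a Galois \'etale cover of smooth $K$-varieties, let $P$ be a subgroup of its Galois group whose order divides $e$, and let $\omega$ be a volume form on $U$. Let $\mathfrak{Y}$ be a smooth formal $\C[[\pi]]$-scheme with quasi-projective special fiber and an action of $P\times\mu$. Assume that its generic fiber is equivariantly an open subspace of $U'(de)$, disjoint from its translates by the elements outside $P$, and that $\pi^{-j}\omega$ generates $\Omega^n_{\mathfrak{Y}}$. Then the integral of $|\omega|$ over its image in $U(d)$ equals
\begin{equation}\label{eq-vol}
\sum_{(\gamma,F)}\{F/C\}\,\LL^{\mathrm{codim}\,F-(j+j_F)/e}.
\end{equation}
The sum runs over the $P$-conjugacy classes of pairs, where $\gamma\in P$ and $F$ is a component of the fixed locus of $(\gamma,\zeta)$ in $\mathfrak{Y}_0$. The group $C$ is the stabilizer of the pair, and $j_F$ is the sum of the weights, taken in $\{0,\ldots,e-1\}$, of $(\gamma,\zeta)$ on the normal bundle of $F$.

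In particular, the integral is $\LL^{-\lfloor j/e\rfloor}$ times an element that depends only on $j \bmod e$ and on the $(P\times\mu)$-variety $\mathfrak{Y}_0$.
\end{lemma}
\begin{proof}
Let $\kappa\supset\C$ be an algebraically closed field. A $\kappa((t^{1/d}))$-point of the image lifts to a $\kappa[[\pi]]$-point of $\mathfrak{Y}$, and this lift is fixed by $(\gamma,\zeta)$ for a unique $\gamma\in P$. It reduces to some component $F$, and changing the lift conjugates the pair $(\gamma,F)$.

The lifts with a given pair are the points of an open and closed part $\mathfrak{F}$ of the fixed locus of $(\gamma,\zeta)$ in the Weil restriction of $\mathfrak{Y}$ to $\C[[t^{1/d}]]$. It is smooth by \cite[3.4]{edix}. If $z_i$ are local coordinates on $\mathfrak{Y}$ that transform like $\pi^{j_i}$, with $0\leq j_i<e$, then the $z_i/\pi^{j_i}$ are coordinates on $\mathfrak{F}$. Thus $\omega$ has order $(j+j_F)/e$ on $\mathfrak{F}$. Moreover, truncation modulo the powers of $\pi$ presents $\mathfrak{F}_0\to F$ as a $C$-equivariant tower of affine bundles, of total rank $\mathrm{codim}\,F$.

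It remains to divide by $C\subset\GL_h$. The smooth formal scheme $(\mathfrak{F}\times\GL_h)/C$ has special fiber of class $[\GL_h]\{F/C\}\LL^{\mathrm{codim}\,F}$. Its generic fiber is open in a $\GL_h$-torsor over the image of $\mathfrak{Y}$. It meets the fiber over each point with invariant $(\gamma,F)$ in one coset of the group of integral matrices. Such a torsor is trivial over every field, so Fubini's theorem gives the term in \eqref{eq-vol} upon division by $[\GL_h]$.
\end{proof}

Next, let $\Gamma$ be a group of order dividing $e$, and let $B_1,\ldots,B_k:\Lambda\to Y$ be morphisms between $\Gamma$-lattices of the same rank. Assume that $B_a=\sum a_iB_i$ has nonzero determinant for all $a\in\mathbb{R}^k_{>0}$. For $a\in\Z^k_{>0}$, the group $\Lambda\rtimes\Gamma$ acts on $Y$ with finite stabilizers, by $(\xi,\gamma)y=\gamma y+B_a\xi$. We define the {\em type} of $y$ as the pair formed by its class modulo $eY$ and the $e\Lambda$-conjugacy class of its stabilizer. The types range over a finite set that does not depend on $a$, because $H^1(\Gamma',\Lambda)$ is finite for each subgroup $\Gamma'$ of $\Gamma$.

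\begin{lemma}\label{lemm-count}
On each residue class of $a$ modulo $e^2$, the number of orbits that contain an element of a given type is a $\Q$-linear combination of the polynomials $\det(B_a:\Lambda^{\Gamma'}\to Y^{\Gamma'})$, for $\Gamma'\subset\Gamma$.
\end{lemma}
\begin{proof}
A finite subgroup $P$ of $\Lambda\rtimes\Gamma$ maps isomorphically onto a subgroup $\Gamma'$ of $\Gamma$, and it fixes a point $\xi_0$ of $e^{-1}\Lambda$. The set of $P$-fixed elements in $y_0+eY$ is
$$(y_0+eY)\cap(B_a\xi_0+Y^{\Gamma'}\otimes\Q).$$
Whether it is empty depends only on $a \bmod e^2$. If not, it has $|\det(B_a:\Lambda^{\Gamma'}\to Y^{\Gamma'})|$ elements modulo $e\Lambda^{\Gamma'}$, and the sign of this determinant is constant. These elements correspond bijectively to the $e\Lambda$-orbits whose type has a representative $(y_0,P')$ with $P'\supset P$. By descending induction on $|P|$, the number of $e\Lambda$-orbits of type $(y_0,P)$ has the required form.

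The finite group $(\Lambda/e\Lambda)\rtimes\Gamma$ permutes the types, in a way that depends only on $a\bmod e$. To count the full orbits, we multiply by $|P|$ and divide by the order of the stabilizer of the type.
\end{proof}

\subsection{The order of the poles}
\begin{prop}\label{prop-poles}
For each $w\in\Q$, the series $Z_{A,\omega}(T)$ has a pole of order at most $m(w)$ at $-w$. Its largest pole is $-w_0$, of order exactly $m(w_0)$.
\end{prop}
\begin{proof}
{\em Step 1: reduction to normal crossings.} Fix $w$. In the interior of each nonzero cone $\sigma$, choose a rational ray on which $\nu\neq wN$, unless $\nu=wN$ on all of $\sigma$. We can do this compatibly with the Galois group and with the monodromy along the strata, because a nonzero invariant linear form is nonzero on the invariant subspace. Take the barycentric subdivision with these rays. Its cones are simplicial, and an automorphism that preserves one of them fixes each of its rays.

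The integrals are additive over the special fiber of the quotient of this model by the Galois group, so we may work Zariski locally on that quotient. There, a common multiple of each boundary divisor is principal. Extracting the corresponding roots of their equations and taking a Galois closure, we may assume that the model is regular with strict normal crossings boundary. This does not change the cones. By inclusion-exclusion, it is enough to bound the contribution of a small affine open subset $E$ of a vertical stratum, invariant under the stabilizer $\Gamma$ of the stratum. Put $e=|\Gamma|$. Let $\mathfrak{S}$ be the completion along $E$, and let $x_1,\ldots,x_k$ be equations for the branches through $E$. We write $\nu_i$ and $N_i$ for the values of $\nu$ and $N$ on these branches, so that $t=\epsilon\prod x_i^{N_i}$ for a unit $\epsilon$.

{\em Step 2: uniformization.} By \cite[II, III]{FC} and \cite{BL}, over $\mathfrak{S}$ the abelian scheme is functorially a rigid quotient $G/\iota(\Lambda)$. Here $G$ is an extension of an abelian scheme by a torus, with cocharacter lattice $Y$, and
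$$\iota(\xi)=\iota_0(\xi)\prod_i x_i^{B_i\xi},\qquad \iota_0(\xi)\in G(\mathfrak{S}).$$
The lattices $\Lambda$ and $Y$ are constant because the $3$-torsion is constant. The maps $B_i:\Lambda\to Y$ are as in Lemma \ref{lemm-count}. For positive $a_i$, the rank of $\sum_{i\in I}a_iB_i$ is the toric rank along the stratum defined by $I$.

Fix $d$ and $a\in\Z^k_{>0}$ with $N(a)=de$. The points of $\mathfrak{S}$ with $\mathrm{ord}_\pi x_i=a_i$ are those of a smooth formal $\C[[\pi]]$-scheme $\mathfrak{S}_a$, obtained by adjoining the units $z_i=x_i/\pi^{a_i}$. Its special fiber
$$\widetilde{E}=\Big\{\epsilon\prod z_i^{N_i}=1\Big\}\subset E\times\mathbb{G}_m^k$$
does not depend on $a$. Let $\mathfrak{G}_a$ be the formal pullback of $G$ to $\mathfrak{S}_a$. The map $(h,y)\mapsto h\pi^y$ identifies the generic fiber of $(\mathfrak{G}_a\times Y)/\Lambda$ with an open subspace of $A'(de)$ that contains all the $\kappa((\pi))$-points over $\mathfrak{S}_a$. On this formal scheme, $\pi^{-\nu(a)}\omega$ generates $\Omega^n$.

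The group $(\Lambda\rtimes\Gamma)\times\mu$ acts on $\mathfrak{G}_a\times Y$. On the factor $G_{\widetilde{E}}$ of the special fiber, the action of $\Lambda\rtimes\Gamma$ is independent of $a$ and $y$; an element $\xi$ translates by $\iota_0(\xi)\prod z_i^{B_i\xi}$. The group $\mu$ acts through the characters by which it multiplies $\pi^{a_i}$ and $\pi^y$, so its action depends only on $a$ and $y$ modulo $e$. We apply Lemma \ref{lemm-vol} to $\mathfrak{G}_a\times\{y\}$ and the stabilizer of $y$. We find that $E$ contributes
$$\sum_{a\in\Z^k_{>0},\ e|N(a)}\LL^{-\lfloor\nu(a)/e\rfloor}\,T^{N(a)/e}\sum_{y\in Y/(\Lambda\rtimes\Gamma)}c(a,y)$$
to the zeta function, where $c(a,y)\in\Mh$ depends only on $a\bmod e$ and the type of $y$. The sum converges because $\nu_i>0$ whenever $N_i=0$.

{\em Step 3: the upper bound.} Split the sum into classes $a=a^0+e^2b$ with $b\in\Z^k_{\geq0}$. By Lemma \ref{lemm-count}, the number of orbits of each type is an integer-valued polynomial in $b$. Expanding it in products of binomial coefficients, we write the contribution as an $\Mh[T]$-linear combination of series
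$$\prod_{i=1}^k(1-\LL^{-e\nu_i}T^{eN_i})^{-1-p_i}.$$
Put $I=\{i\mid\nu_i=wN_i\}$, and assume that $I\neq\emptyset$. The sum of the $p_i$ over $I$ is bounded by the degree, in the variables indexed by $I$, of the determinants in Lemma \ref{lemm-count}. This degree is at most the generic rank of $\sum_{i\in I}a_iB_i$. The rays indexed by $I$ come from a flag of cones of $\cS$; let $\sigma$ be the largest one. Then that rank is $\tau(\sigma)$, we have $|I|\leq\dim\sigma$, and $\nu=wN$ on $\sigma$ by Step 1. Hence at most $\dim\sigma+\tau(\sigma)\leq m(w)$ factors have slope $-w$. Finitely many factors of the same slope divide a single factor of that slope, so the bound is preserved under finite sums. Note also that all slopes are at most $-w_0$.

{\em Step 4: the largest pole.} Put $m=m(w_0)$. Since $\nu\geq w_0N$, formula \eqref{eq-vol} shows that the Poincar\'e series of the $d$-th integral has degree at most $2(n-dw_0)$. Let $c_d$ be its coefficient in that degree. The Poincar\'e series of an integral over any subset has positive leading coefficient if it is nonzero. So we can bound $c_d$ from below by using a single $E$.

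We take $E$ to correspond to a maximal simplex in a cone that computes $m$. If $a\in e\Z^k_{>0}$ and $y\in eY$, then $\mu$ acts trivially on the special fiber, and the terms with $\gamma=1$ in \eqref{eq-vol} contribute at least $1$ to $c_{N(a)/e}$. The number of orbits of such $y$ is at least a constant times $|\det B_a|$, a homogeneous polynomial of degree $m-k$. Thus $\sum_{d\leq D}c_d$ grows at least like $D^m$.

Suppose that the order at $-w_0$ is less than $m$. Over the field $\Q((u^{-1}))$, factors of different slopes are coprime. So the Poincar\'e specialization of the zeta function has a denominator with at most $m-1$ factors of slope $-w_0$, and all other factors of smaller slope. Replace $T$ by $u^{2w_0}T$, divide by $u^{2n}$, and set $u^{-1}=0$. We find that $\sum c_dT^d$ has a denominator with at most $m-1$ factors $1-T^b$. Then $\sum_{d\leq D}c_d=O(D^{m-1})$, a contradiction.
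\end{proof}

\section{Bernstein roots and Jordan blocks}\label{sec-roots}
In Sections \ref{subsec-van}--\ref{subsec-mult}, we replace $K$ by the field of constants of $S'$, and $A$ by $A'$. By Lemma \ref{lemm-b}, this multiplies the roots and the weights $\nu/N$ by the same integer. Now $\cS_0$ is reduced, so that the weights of the vertical rays are integers. We work in the analytic topology over a small disc. Replacing $R$ by $\C\{t\}$ does not change $b_\omega$.

\subsection{A vanishing lemma}\label{subsec-van}
We first recall the local structure of logarithmic de Rham complexes (cf.\ \cite{St,IKN}). Near a point with cone $\sigma$, a toroidal variety is the product of a polydisc and a toric germ, with lattice of monomials $\Xi$. A logarithmic connection with nilpotent residues takes the form $d+\mathcal{R}$ on $W\otimes\mathcal{O}$, with $\mathcal{R}$ constant and nilpotent. Tensor its logarithmic de Rham complex with a fractional ideal generated by monomials, and remove the polydisc by the Poincar\'e lemma. What remains is a completed direct sum, over the monomials $x^h$ in the ideal, of the Koszul complexes
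\begin{equation}\label{eq-koszul}
\big(W\otimes\textstyle\bigwedge^\bullet\Xi,\ (h+\mathcal{R})\wedge\big).
\end{equation}
For $h\neq0$, these have uniformly bounded contracting homotopies. So only the monomial $1$ contributes to the cohomology. For the complex relative to $t$ on $\cS$, one replaces $\bigwedge^\bullet\Xi$ by $\bigwedge^\bullet(\Xi/\Z N)$, and only the powers of $t$ contribute. The same holds for sections over the Stein open sets obtained by inverting monomials.

\begin{lemma}\label{lemm-van}
Let $Z$ be a projective toroidal complex variety of dimension $p$, and $D$ an ample Cartier divisor supported on its boundary. Let $Z^-$ be the complement of the components of $D$ with positive coefficient, and $j:Z^o\to Z^-$ the inclusion of the interior. Let $\WW$ be a polarizable rational variation of Hodge structures on $Z^o$ with quasi-unipotent local monodromy.

(1) We have $H^i_c(Z^-,Rj_*\WW)=0$ for $i<p$.

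(2) Assume that the local monodromy is unipotent, and let $\cW$ be the canonical extension. Then the logarithmic de Rham complex $\DR(\cW)(-D)$ is quasi-isomorphic to the extension by zero of $Rj_*\WW_{\C}$. A nonzero global section of $\Omega^p_Z(\log)\otimes\cW(-D)$ that lies, over $Z^o$, in the smallest nonzero step of the Hodge filtration has nonzero class in $H^p_c(Z^-,Rj_*\WW_{\C})$.
\end{lemma}
\begin{proof}
There is a finite cover, \'etale over $Z^o$, on which the local monodromy is unipotent. The group in (1) is a direct summand of the corresponding group on the cover. So we may assume unipotence. The first assertion of (2) follows from \eqref{eq-koszul}, because $1$ is a section of $\mathcal{O}(-D)$ exactly on $Z^-$.

The hypercohomology does not change if we pull back to a toroidal resolution $h:\widetilde{Z}\to Z$, since $Rh_*\mathcal{O}=\mathcal{O}$. There the complex has a Hodge filtration, with graded pieces
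$$\Gr_F\DR(h^*\cW)\otimes h^*\mathcal{O}(-D).$$
By \cite[3.11]{Sa90}, $\Gr_F\DR(h^*\cW)[p]$ is the graded de Rham complex of the direct image of $\WW[p]$ on $\widetilde{Z}$. Its direct image on $Z$ is a single mixed Hodge module, because $Z^o\to Z$ is affine, and graded de Rham complexes commute with proper direct images. Saito's vanishing theorem \cite[2.33]{Sa90} says that the graded de Rham complex of a mixed Hodge module on a projective variety, tensored with the inverse of an ample line bundle, has no hypercohomology in negative degrees. So our graded pieces have no hypercohomology in degrees less than $p$. This proves (1). It also shows that the smallest step of the filtration injects on $\mathbb{H}^p$, which proves (2).
\end{proof}

\subsection{Decomposition by weights}
Let $\DR_{/R}(\cV)$ be the relative logarithmic de Rham complex on $\cS$. We put
$$\psi=\DR_{/R}(\cV)\otimes_R R/(t),\qquad \cK=\DR_{/R}(\cV)(-M)\otimes_R R/(t).$$
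Each relative complex $C$ fits in an exact sequence $0\to C[-1]\to C_{\mathrm{abs}}\to C\to0$ with the absolute complex, the first map being $dt/t\wedge$. The connecting morphism is an endomorphism $\rho$ of $\psi$, resp.\ $\cK$, in the derived category, and it induces the residue of the Gauss--Manin connection.

The complex $\psi$ computes the nearby cycles of $\VV_{\C}$, and $-2\pi i\rho$ is the logarithm of monodromy \cite{St,IKN}. By \cite{Sa88,Sa90}, the perverse sheaf $\psi[r]$ underlies a mixed Hodge module, whose weight filtration is the filtration centered at $n$ associated to $\rho$.

For $a\in\Z$, let $U_a$ be the complement in $\cS_0$ of the components of $\Delta$ with $\nu>aN$. Let $V_a$ be the complement of those with $\nu\neq aN$, and let $j_a:V_a\to U_a$ be the inclusion. For a complex $\cF$ on $V_a$, we denote by $\Phi_a\cF$ the extension by zero of $Rj_{a*}\cF$ to $\cS_0$. The functor $\Phi_a$ is fully faithful.

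\begin{lemma}\label{lemm-exact}
If $\cF$ is a mixed Hodge module on $V_a$ that is constructible for the toroidal stratification, then $\mathbb{H}^i(\cS_0,\Phi_a\cF)=0$ for $i<0$.
\end{lemma}
\begin{proof}
The complex $\cF$ is an iterated extension of the complexes $Ri_*i^!\cF$, where $i:E_\sigma\to V_a$ runs over the strata. Since $\cF$ is perverse, $i^!\cF$ is an iterated extension of complexes $\WW[p-l]$, with $p=\dim E_\sigma$, $l\geq0$, and $\WW$ a polarizable variation with quasi-unipotent local monodromy. Let $Z$ be the normalization of the closure of $E_\sigma$. As $\nu=aN$ on $\sigma$, the divisor $M-a\cS_0$ restricts to an ample Cartier divisor $D$ supported on the boundary of $Z$, and the inverse image of $U_a$ is $Z^-$. Now apply Lemma \ref{lemm-van}(1).
\end{proof}

\begin{lemma}\label{lemm-split}
There is a decomposition $\cK=\bigoplus_a\cK_a$ with $\cK_a\cong\Phi_a(\psi|_{V_a})$. This isomorphism is multiplication by $t^{-a}$ over $V_a$, and it transforms $\rho$ into $a+\Phi_a(\rho)$.
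\end{lemma}
\begin{proof}
Let $z$ be a point of $\cS_0$ with cone $\sigma$. By \eqref{eq-koszul}, the stalk $\cK_z$ is computed by the powers $t^i$ that lie in $\mathcal{O}(-M)$ but not in $t\mathcal{O}(-M)$. There are none if $\sigma$ has a horizontal ray. Otherwise there is exactly one, with $i=\max_\sigma\nu/N$. In that case multiplication by $t^i$ is a quasi-isomorphism $\psi_z\to\cK_z$, and $\rho-i$ is nilpotent on $\cK_z$.

The constructible derived category of $\cS_0$ is idempotent complete with finite dimensional Hom spaces. So $\cK$ is the sum of the generalized eigenobjects $\cK_a$ of $\rho$, and $\cK_a$ vanishes outside $U_a$. We have $\cK_a\cong\psi$ on $V_a$, and it remains to see that $\cK_a\to Rj_{a*}(\psi|_{V_a})$ is a quasi-isomorphism at each $z\in U_a$. Let $\sigma_a$ be the face of $\sigma$ where $\nu=aN$. If $\sigma_a=0$, both stalks vanish. If not, then near $z$ the set $V_a$ is the special fiber of the toric open set defined by $\sigma_a$. Both stalks are then computed by the Koszul complex of the monomial $1$.
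\end{proof}

\subsection{The multiplicity of the roots}\label{subsec-mult}
\begin{prop}\label{prop-roots}
For each $w\in\Q$, the polynomial $b_\omega(s)$ is divisible by $(s+w)^{m(w)}$. Its largest root is $-w_0$, of multiplicity exactly $m(w_0)$.
\end{prop}
\begin{proof}
{\em Step 1: a lattice.} Consider the finitely generated $R$-module
$$H_M=\mathbb{H}^r(\cS,\DR_{/R}(\cV)(-M)).$$
It carries the operator $\theta$, and $\omega$ has a class in it by the definition of $M$. Lemmas \ref{lemm-exact} and \ref{lemm-split} give $\mathbb{H}^{r-1}(\cS_0,\cK)=0$. By the long exact sequence for multiplication by $t$, the module $H_M$ is torsion free, and $H_M/tH_M$ injects into $\mathbb{H}^r(\cS_0,\cK)$.

Since $M$ is positive along the horizontal components, $H_M[1/t]$ is the de Rham realization of $H^r_c(S'_t,\VV)$. This is the direct summand of $H^n_c(A'_t)$ on which multiplication by $2$ on $A'$ acts as $2^g$. Our class is $[\omega]$: both classes lie in $F^nH^n_c(A'_t)$, which injects into $H^n(A'_t)$, and both map to the de Rham class of $\omega$. Thus $H_\omega\subset H_M$, and $b_\omega(-\rho)$ kills the image of $\omega$ in $\mathbb{H}^r(\cS_0,\cK)$.

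Fix $a$ with $m=m(a)>0$, and let $x\in\mathbb{H}^0(\cS_0,\Phi_a\psi[r])$ be the component of this image given by Lemma \ref{lemm-split}. For the divisibility, it suffices to show that $\Phi_a(\rho)^{m-1}x\neq0$. From now on, $\psi$ stands for its restriction to $V_a$.

{\em Step 2: weights.} Let $E_\sigma$ be a stratum of $V_a$, and put $k=\dim\sigma$ and $\tau=\tau(\sigma)$. At a point of $E_\sigma$, the stalk of $\mathcal{H}^i\psi$ is the cohomology of a $(k-1)$-dimensional torus with coefficients in the limit mixed Hodge structure $V=\bigwedge^gH^1$. It vanishes for $i\geq k$, and as a mixed Hodge structure it is computed by the Koszul complex with terms $V(-i)\otimes\bigwedge^i(\Xi/\Z N)$. Indeed, restriction identifies it with the stalk at a point of a toroidal resolution whose cone has dimension $k$, and there this is the normal crossings description of \cite[\S3]{Sa90}.

The graded pieces of $H^1$ in weights $0,1,2$ have dimensions $\tau$, $2g-2\tau$, $\tau$. So the highest weight of $V$ is $g+\tau$, with
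$$\Gr^W_{g+\tau}V=\det\Gr^W_2H^1\otimes\textstyle\bigwedge^{g-\tau}\Gr^W_1H^1,$$
and the line $\lambda=\bigwedge^gF^1H^1$ maps isomorphically onto the smallest step of the Hodge filtration of this quotient. The stalk of $\mathcal{H}^i\psi$ has weights at most $g+\tau+2i$, and $\tau+i\leq m-1$ for $i<k$. By the pointwise criterion \cite[4.6]{Sa90}, $\psi[r]$ has weights at most $n+m-1$. Therefore
\begin{equation}\label{eq-nilp}
\rho^m=0\quad\mbox{on }\psi.
\end{equation}

Now choose $\sigma$ with $k+\tau=m$. It is maximal among the cones of $V_a$, so $E_\sigma$ is closed in $V_a$. Put $p=\dim E_\sigma=r+1-k$. The spaces
$$\Gr^W_{g+\tau}V(1-k)\otimes\textstyle\bigwedge^{k-1}(\Xi/\Z N)$$
form a polarizable variation $\WW$ on $E_\sigma$, which is a quotient of the top cohomology sheaf $\mathcal{H}^{k-1}\psi|_{E_\sigma}$. We obtain a morphism of mixed Hodge modules
$$q:\psi[r]\to\WW[p].$$
Its target is pure of weight $g+\tau+2(k-1)+p=n+m-1$. Since $\ker\rho^{m-1}$ has weights at most $n+m-2$, the morphism $q$ factors through the surjection $\psi[r]\to\mathrm{im}\,\rho^{m-1}$. By Lemma \ref{lemm-exact}, applied to the cokernel of $\rho^{m-1}$, the map
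$$\mathbb{H}^0(\cS_0,\Phi_a\,\mathrm{im}\,\rho^{m-1})\to\mathbb{H}^0(\cS_0,\Phi_a\psi[r])$$
is injective. Hence it is enough to prove that $\Phi_a(q)x\neq0$.

{\em Step 3: the residue of $\omega$.} Let $Z$ and $D$ be as in the proof of Lemma \ref{lemm-exact}. The residue of the connection at an interior point of $\sigma$ is a horizontal endomorphism of $\cV|_Z$, and it defines the weight filtration. The top quotient, tensored with $\bigwedge^{k-1}(\Xi/\Z N)$, has a logarithmic connection with nilpotent residues. It is the canonical extension $\cW$ of $\WW$. We multiply by $t^{-a}$, restrict to $Z$, take the Poincar\'e residue and project to the top quotient. This defines a morphism of complexes
$$\Res:\cK\to\DR(\cW)(-D)[1-k],$$
whose target is $\Phi_a\WW_{\C}[1-k]$ by Lemma \ref{lemm-van}(2).

The same recipe applies to the absolute complex of $\cV(a\cS_0-M)$ modulo $t$, and extends $\Res$ along $dt/t\wedge$. So $\Res\circ(\rho-a)=0$, and $\Res$ vanishes on $\cK_b$ for $b\neq a$. Over $V_a$, the morphism $\Res$ is $q$ up to a shift and a nonzero constant. Since $\Phi_a$ is fully faithful, $\Phi_a(q)x$ is a nonzero multiple of the class of $\Res(\omega)$. But $\omega$ generates $\Omega^r_{\cS/R}(\log)\otimes\lambda(-M)$. By Step 2, its residue is a nonzero section in the smallest step of the Hodge filtration. Its class is nonzero by Lemma \ref{lemm-van}(2). This proves the divisibility.

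{\em Step 4: the largest root.} By Lemma \ref{lemm-split}, the eigenvalues of $\theta$ on $t^iH_M/t^{i+1}H_M$ are integers $\geq w_0+i$. So $H^{(w)}$ meets the completion of $H_M$ trivially if $w<w_0$. For $w=w_0$, the intersection injects into $H_M/tH_M$, and it is killed by $(\theta-w_0)^{m(w_0)}$ because of \eqref{eq-nilp}. As in the proof of Lemma \ref{lemm-b}, the generalized eigenspaces of $H_\omega/tH_\omega$ are subquotients of these intersections.
\end{proof}

\subsection{The strong monodromy conjecture for abelian schemes}
We return to the original field $K$.

\begin{theorem}\label{thm-main}
Let $S$ be an admissible $K$-variety, for instance a hyperbolic curve or a tower of hyperbolic curves. Let $A\to S$ be an abelian scheme of total dimension $n$, and let $\omega$ be an integrable volume form on $A$. If $s$ is a pole of order $m$ of $Z_{A,\omega}(T)$, then
\begin{enumerate}
\item $s$ is a root of $b_\omega$ of multiplicity at least $m$;
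\item the monodromy on $H^n_c(A_t,\C)$ has a Jordan block of size at least $m$ with eigenvalue $\exp(2\pi i s)$.
\end{enumerate}
The largest pole is the largest root of $b_\omega$, and its order equals the multiplicity of that root.
\end{theorem}
\begin{proof}
By Propositions \ref{prop-poles} and \ref{prop-roots}, the number $m(-s)$ of \eqref{eq-m} lies between the order of the pole and the multiplicity of the root, and all three agree for $s=-w_0$. Lemma \ref{lemm-b} gives (2). Towers are admissible by Proposition \ref{prop-tower}.
\end{proof}

\begin{remark}
If $S=\mathrm{Spec}\,K$, there is one nonzero cone, so there is a single pole, of order $1+t_{\pot}(A)$. It lies at $c(A)$ when $\omega$ is a N\'eron differential \cite{HaNi}. The weights of the limit of $H^g(A_t)$ are at most $g+t_{\pot}(A)$, so there are no larger Jordan blocks. We recover the main theorem of \cite{jumps} over our field $K$. We also find that $c(A)$ is a Bernstein root of multiplicity exactly $1+t_{\pot}(A)$.
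\end{remark}

\begin{cor}\label{cor-fib}
Let $X$ be a smooth proper $K$-variety or algebraic space with a nonzero regular form $\omega$ of top degree. Assume that $X$ is birational to an abelian scheme $A$ over a smooth geometrically connected variety $S$. After replacing $S$ by a dense open subset, the conclusions of Theorem \ref{thm-main} hold for the poles of the zeta function of $(X,\omega)$. If $S$ is a curve, one can take any hyperbolic open subset over which $\omega$ has no zeros.
\end{cor}
\begin{proof}
The zero locus of $\omega$ on $A$ is a union of fibers. Choose a chain of subfields from $K$ to $K(S)$, each of which is algebraically closed and of transcendence codimension one in the next. Spreading out and adding punctures, we obtain a dense open tower of hyperbolic curves in $S$ that avoids these fibers. The zeta function is a birational invariant.
\end{proof}

\section{A Calabi--Yau threefold without the monodromy property}\label{sec-counter}
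\subsection{Construction}
Let $(v:z:w)$ be coordinates on $\mathbb{P}^2$, and let $f_6$, $f_7$, $f_{16}$ be general complex forms of the indicated degrees. Let $\cX\to\mathbb{P}^2_R$ be the projective Weierstrass fibration
$$y^2=x^3+f_6x^2+h,\qquad h=z^2f_{16}-w(w^5-t^2v^5)^2f_7,$$
where $x$ and $y$ take values in $\mathcal{O}(6)$ and $\mathcal{O}(9)$. By adjunction, its relative dualizing sheaf over $R$ is trivial. Let $\omega$ be a generator.

The special fiber $\cX_0$ is smooth away from the point $o$ given by $x=y=z=w=0$. Indeed, it is smooth along the zero section. It is smooth where $x\neq0$, by Bertini's theorem applied to $f_6$. Its singular points with $x=0$ lie over the singular points of the curve $z^2f_{16}=w^{11}f_7$, and this curve is smooth away from $z=w=0$, again by Bertini's theorem.

Set $v=1$. On an \'etale neighbourhood of $o$, we put
$$\xi=\big(y-x\sqrt{f_6+x}\big)/f_7,\qquad\eta=y+x\sqrt{f_6+x},$$
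and we replace $z$ by $z\sqrt{f_{16}/f_7}$. The equation of $\cX$ becomes
\begin{equation}\label{eq-local}
\xi\eta=z^2-w(w^5-t^2)^2.
\end{equation}
By properness, the singular points of the generic fiber $\cX_K$ specialize to $o$. So they are the five ordinary double points given by $\xi=\eta=z=0$ and $w^5=t^2$. These form a single closed point of $\cX_K$, and $w=(t/w^2)^2$ is a square in its residue field. Hence $\sqrt{w}$ exists on an \'etale neighbourhood of this closed point with the same residue field. There we blow up the ideal
$$\big(\xi,\ z-\sqrt{w}\,(w^5-t^2)\big),$$
and we glue the result to the smooth locus of $\cX_K$. We obtain a smooth, proper, geometrically connected algebraic space $X$ over $K$. It is a small resolution of $\cX_K$, so $\omega$ is a nowhere vanishing form on $X$.

\subsection{The monodromy}
\begin{prop}\label{prop-trivial}
The monodromy acts trivially on $H^i(X_t,\Q)$ for all $i$.
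\end{prop}
\begin{proof}
Let $B$ be the affine threefold \eqref{eq-local} with $t=1$, and let $\widetilde{B}$ be any small resolution of $B$. We claim that $\widetilde{B}$ has the rational cohomology of a point.

The curve $C:z^2=w(w^5-1)^2$ is an affine line with five nodes. The divisor $\xi=0$ in $B$ is $\mathbb{A}^1\times C$, whose compactly supported cohomology has dimension $5$ in degree $3$ and dimension $1$ in degree $4$. Its complement is $\mathbb{G}_m\times\mathbb{A}^2$, with classes in degrees $5$ and $6$. The connecting map from degree $4$ to degree $5$ is an isomorphism, because it is dual to the residue of $d\xi/\xi$. So $H^3_c(B)=\Q^5$ and $H^6_c(B)=\Q$, and the other groups vanish. The five exceptional curves give an exact sequence
$$0\to H^2_c(\widetilde{B})\to\Q^5\to H^3_c(B)\to H^3_c(\widetilde{B})\to0,$$
and in all other degrees $H^i_c(\widetilde{B})=H^i_c(B)$. Now $H^2_c(\widetilde{B})$ is dual to $H^4(\widetilde{B})=H^4(B)$, which vanishes because $B$ is affine of dimension three. Counting dimensions, we get $H^3_c(\widetilde{B})=0$. The claim follows by Poincar\'e duality.

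Equation \eqref{eq-local} is homogeneous for the weights $(11,11,11,2,5)$ of $(\xi,\eta,z,w,t)$. So the part $B_t$ of $X_t$ that lies over a Milnor ball around $o$ is homotopy equivalent to such a space $\widetilde{B}$. Thus $H^i(X_t)=H^i(X_t,B_t)$ for $i>0$. By excision, the latter group depends only on the complement of the open ball and its boundary. These form a trivial family over the whole disc, since $\cX$ is smooth over $R$ outside the ball.
\end{proof}

\subsection{The pole}
\begin{prop}\label{prop-pole}
There are $\alpha,\beta\in\Mh$, where $\beta$ has nonzero Poincar\'e series, such that
$$\int_{X(5j+1)}|\omega|=\alpha+\beta\,\LL^{-13j}\qquad\mbox{for all }j\geq0.$$
\end{prop}
\begin{proof}
Put $d=5j+1$. Let $\mathrm{ord}$ be the valuation on $K(d)$ with $\mathrm{ord}\,t=d$, let $\mathfrak{m}$ be the maximal ideal, and give the valuation ring measure $1$. The exceptional curves have measure zero, so we can integrate on $\cX$. The points that do not reduce to $o$ contribute $[\cX_0\setminus\{o\}]$. Near $o$, the form $\omega$ is a unit times $d\xi\wedge dz\wedge dw/\xi$. Write $G=z^2-w(w^5-t^2)^2$. Given $z,w\in\mathfrak{m}$, the condition $\xi,\eta\in\mathfrak{m}$ means that $0<\mathrm{ord}\,\xi<\mathrm{ord}\,G$, and each value of $\mathrm{ord}\,\xi$ contributes $1-\LL^{-1}$. Hence
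\begin{equation}\label{eq-J}
\int_{X(d)}|\omega|=[\cX_0\setminus\{o\}]+\LL^2(\LL-1)(J_d-\LL^{-2}),\qquad J_d=\int_{\mathfrak{m}\times\mathfrak{m}}\mathrm{ord}\,G.
\end{equation}

We compute $J_d$ as the sum over $b\geq1$ of the measures of the sets $\{\mathrm{ord}\,G\geq b\}$. The set $\{\mathrm{ord}\,w=i\}$ has measure $(\LL-1)\LL^{-i-1}$. Since $5i\neq 2d$, on this set $w(w^5-t^2)^2$ has order
$$l=i+2\min(5i,2d).$$
For $b\leq l$, the condition $\mathrm{ord}\,G\geq b$ means that $\mathrm{ord}\,z\geq\lceil b/2\rceil$, which gives a factor $\LL^{-\lceil b/2\rceil}$. For $b>l$, it forces $i$ to be even. The leading coefficients of $z$ and $w$ then lie on a curve isomorphic to $\mathbb{G}_m$, and together with $w$ they determine $z$ up to order $b-l/2$. This gives a factor $\LL^{l/2-b}$. The sum of these factors over $b$ is
$$\frac{2-\epsilon_i\LL^{-\lceil l/2\rceil}}{\LL-1},$$
where $\epsilon_i=1$ for $i$ even and $\epsilon_i=\LL+1$ for $i$ odd. Therefore
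$$J_d=\frac{2}{\LL(\LL-1)}-\sum_{i\geq1}c_i\LL^{-\min(5i,2d)},\qquad c_i=\epsilon_i\LL^{-i-1-\lceil i/2\rceil}.$$
We have $c_1=\LL^{-2}+\LL^{-3}$, $c_2=\LL^{-4}$ and $c_{i+2}=\LL^{-3}c_i$. Also, $5i<2d$ if and only if $i\leq2j$. So the last sum equals
$$(\LL^{-7}+\LL^{-8}+\LL^{-14})\frac{1-\LL^{-13j}}{1-\LL^{-13}}+\frac{\LL^{-4}}{1-\LL^{-1}}\LL^{-13j}.$$
With \eqref{eq-J}, this gives the required formula, where
$$\beta=-\LL^2(\LL-1)\left(\frac{\LL^{-4}}{1-\LL^{-1}}-\frac{\LL^{-7}+\LL^{-8}+\LL^{-14}}{1-\LL^{-13}}\right)$$
has leading term $-\LL^{-1}$.
\end{proof}

\begin{theorem}\label{thm-counter}
The smooth proper three-dimensional algebraic space $X$ has trivial canonical sheaf, and the monodromy acts trivially on its rational cohomology. Its motivic zeta function has a pole at $-13/5$. In particular, $X$ does not have the monodromy property of \cite[Definition 2.3.5]{CY}.
\end{theorem}
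\begin{proof}
The first assertion follows from the construction and Proposition \ref{prop-trivial}. Suppose that $-13/5$ is not a pole. Then the Poincar\'e series of the coefficients of $Z_{X,\omega}(T)$ eventually satisfy a linear recurrence whose characteristic roots are roots of unity times $u^{2s}$, with $s\neq-13/5$. Along $d=5j+1$, the characteristic roots are the fifth powers of these, and none of them equals $u^{-26}$. This contradicts Proposition \ref{prop-pole}. Finally, $\exp(-26\pi i/5)\neq1$. The equivariant zeta function of \cite{CY} specializes to ours, so it has this pole as well.
\end{proof}

\begin{remark}
The five exceptional curves are rationally homologous to zero in $X_t$, so $X$ is not a scheme. By Corollary \ref{cor-fib}, the missing eigenvalue does occur on the compactly supported cohomology of the part of $X$ over a suitable open subset of $\mathbb{P}^2$.

Taking the product with $n-3$ elliptic curves of reduction type $I_1$ multiplies the $d$-th integral by $(d(\LL-1))^{n-3}$. In every dimension $n\geq3$, this gives a smooth proper algebraic space with trivial canonical sheaf and unipotent monodromy whose zeta function has a pole of order at least $n-2$ at $-13/5$.
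\end{remark}

\end{document}
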